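\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\FDR}{FDR}
\DeclareMathOperator{\FDP}{FDP}
\DeclareMathOperator{\MWBH}{MWBH}
\DeclareMathOperator{\ADDOW}{ADDOW}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\toP}{\overset{\Pb}{\longrightarrow}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of FDR control and power optimality\\ for adaptive $p$-value weighting}
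\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ADDOW procedure tests grouped hypotheses with $p$-value weights learned from the data. Durand proved that it controls the false discovery rate asymptotically and that, when the null proportions are estimated up to a common factor, no weighted step-up procedure has a larger asymptotic power. We give a short self-contained proof of both theorems under their original assumptions. The power comparison follows from an inequality valid for every sample, obtained by raising the thresholds of a competitor along a line segment. The existence of the limits follows from the strict concavity of a single function. The argument also yields a finite-sample power bound that requires nothing of the alternatives.
\end{abstract}

\tableofcontents

\section{Introduction}

Large multiple testing problems often come with a partition of the hypotheses into groups, which differ in the number and strength of their signals. A standard way to use the partition is to give each group a weight and to apply the procedure of \citet{BH} to the weighted $p$-values \citep{GRW}. One then wants weights that give as many true discoveries as possible while controlling the false discovery rate (FDR).

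\citet{RW} found optimal weights for known alternative distributions, by letting the weights vary with the step of the procedure. \citet{HZZ} built weights from estimated null proportions. \citet{ZZ} chose the weights that give the most rejections at a preliminary threshold. The IHW procedure of \citet{IKZH} also maximizes the number of rejections, without estimating the null proportions, and they proved that it controls the FDR asymptotically. \citet{D} combined these ideas in ADDOW (Adaptive Data-Driven Optimal Weighting), and proved both its asymptotic FDR control and its power optimality.

Durand's proof is the only one we know of these two theorems. It constructs a limiting optimal weight function, studies the associated rejection curve, and shows that the empirical curve converges uniformly although it is optimized over a different weight space. It then establishes the continuity of the step-up functional and the convergence of the weights, and handles competing procedures by extracting subsequences. About a dozen lemmas are involved.

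In this paper we work with the vector of rejection thresholds instead, and none of these steps is needed. The proof has three parts.
\begin{itemize}
\item The thresholds of every weighted step-up procedure satisfy one inequality, and ADDOW makes the most rejections subject to it (Lemma~\ref{lem:thr}).
\item Raise the thresholds of a competitor until its estimated number of false discoveries reaches the budget available to ADDOW. It loses no true discovery, it still makes no more rejections than ADDOW, and it now makes about as many false ones. So it had at most about as many true discoveries as ADDOW (Lemma~\ref{lem:cmp}). This argument is deterministic, and it also gives the exact value of the limiting FDR.
\item The thresholds of ADDOW nearly maximize a fixed strictly concave function, so they converge (Lemma~\ref{lem:cv}).
\end{itemize}

Several ingredients are borrowed. The optimization over thresholds is due to \citet{IKZH}; see also \citet[Section~3]{IH}. Its constraint bounds an estimated false discovery proportion, as in \citet{STS}, and Lemma~\ref{lem:thr} adapts the self-consistency description of step-up procedures of \citet{BR}. The idea that, at a fixed budget of false discoveries, more rejections mean more power comes from \citet{ZZ} and \citet[Heuristic~3.1]{D}; Lemma~B.3 of the latter proves it in the limit model. Lemma~\ref{lem:cv} applies the usual consistency argument for M-estimators \citep[Section~5.2]{vdV} to what convex programming calls an improvement function \citep[e.g.][]{SS}. Our contribution is to make the power comparison on the sample itself, at a single budget, and to reduce the asymptotics to one consistency statement. No result of these works is used without proof.

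Section~\ref{sec:setting} gives the model, and Section~\ref{sec:weighting} the procedures and their threshold form. The results are stated in Section~\ref{sec:results} and discussed in Section~\ref{sec:concl}. Section~\ref{sec:proofs} proves the two theorems, using two convergence lemmas proved in Appendix~\ref{app:cv}.

Limits are taken as $m\to\infty$. We write $\toP$ for convergence in probability, $o_\Pb(1)$ for a term tending to $0$ in probability, and $\one=(1,\dots,1)$. Vectors are compared coordinatewise.

\section{Setting}\label{sec:setting}

The assumptions below are Assumptions 2.1--2.6 of \citet{D}, whose numbering we quote from the arXiv version.

\subsection{Model}

There are $m$ hypotheses, split into a fixed number $G$ of groups. Group $g$ has $p$-values $p_{g,1},\dots,p_{g,m_g}\in[0,1]$, of which $m_{g,0}$ correspond to true nulls and $m_{g,1}$ to false nulls. Let $\mathcal H_0$ and $\mathcal H_1$ be the sets of indices $(g,i)$ of true and false nulls. Let $\widehat U_g$ and $\widehat F_g$ be the empirical distribution functions of the $p$-values of the true and false nulls in group $g$.

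\begin{assumption}\label{a1}
The $p$-value of a true null is uniform on $[0,1]$.
\end{assumption}

\begin{assumption}\label{a2}
The $p$-values of the false nulls in group $g$ have a distribution function $F_g$ that is strictly concave on $[0,1]$.
\end{assumption}

Such an $F_g$ is continuous on $[0,1]$: in the interior by concavity, at $0$ by right-continuity, and at $1$ because $x\le F_g(x)\le1$. Its right derivative at $0$, possibly infinite, is denoted by $f_g(0^+)$.

\begin{assumption}\label{a3}
For each $g$, $m_g/m\to\pi_g>0$ and $m_{g,0}/m_g\to\pi_{g,0}\in(0,1)$. We put $\pi_{g,1}=1-\pi_{g,0}$.
\end{assumption}

\begin{assumption}\label{a4}
For each $g$ and $x\in[0,1]$, $\widehat U_g(x)\toP x$ and $\widehat F_g(x)\toP F_g(x)$.
\end{assumption}

\subsection{Estimation of the null proportions}

\begin{assumption}\label{a5}
For each $g$, an estimator $\hat\pi_{g,0}\in(0,1]$ is given, and $\hat\pi_{g,0}\toP\bar\pi_{g,0}$ for a constant $\bar\pi_{g,0}\ge\pi_{g,0}$.
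\end{assumption}

Put $\bar\pi_0=\sum_g\pi_g\bar\pi_{g,0}$. Some statements also require the multiplicative estimation condition
\begin{equation}\label{ME}\tag{ME}
\text{there is } C\ge1 \text{ such that } \bar\pi_{g,0}=C\pi_{g,0}\text{ for all } g.
\end{equation}
Consistent estimators satisfy it with $C=1$.

\subsection{Criticality}

Let $K^\infty=\{w\in\mathbb R_+^G:\sum_g\pi_g\bar\pi_{g,0}w_g\le1\}$. With the convention $0\cdot\infty=0$, the critical level is
\[
\alpha^*=\inf_{w\in K^\infty}\Big(\sum_g\pi_gw_g\big(\pi_{g,0}+\pi_{g,1}f_g(0^+)\big)\Big)^{-1}.
\]

\begin{assumption}\label{a6}
The nominal level satisfies $\alpha^*<\alpha<1$.
\end{assumption}

\subsection{Criterion}

A procedure is a random set $R$ of rejected indices. Its false discovery proportion, FDR and power are
\[
\FDP(R)=\frac{|R\cap\mathcal H_0|}{\max(|R|,1)},\qquad
\FDR(R)=\E[\FDP(R)],\qquad
\Pow(R)=\frac{\E|R\cap\mathcal H_1|}{m}.
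\]
All data-dependent choices are taken to be measurable.

\section{Weighting}\label{sec:weighting}

\subsection{Weighted step-up procedures and ADDOW}

The weight space is
\[
\hat K=\Big\{w\in\mathbb R_+^G:\sum_g\frac{m_g}{m}\hat\pi_{g,0}w_g\le1\Big\}.
\]
For a possibly random function $W:[0,1]\to\hat K$, let
\[
\widehat G_W(u)=m^{-1}\big|\{(g,i):p_{g,i}\le\alpha uW_g(u)\}\big|,\qquad
\hat u_W=\sup\{u\in[0,1]:\widehat G_W(u)\ge u\}.
\]
We call $W$ \emph{admissible} if $\widehat G_W$ is nondecreasing. In that case the multi-weighted procedure $\MWBH(W)$ rejects $(g,i)$ when $p_{g,i}\le\alpha\hat u_WW_g(\hat u_W)$. A vector $w\in\hat K$ is identified with a constant function, which is always admissible.

\begin{definition}
For each $u\in[0,1]$, let $\widehat W^*(u)$ be any maximizer of $w\mapsto\widehat G_w(u)$ over $\hat K$. Then $\ADDOW=\MWBH(\widehat W^*)$.
\end{definition}

A maximizer exists because $\widehat G_w(u)$ takes finitely many values. The function $\widehat W^*$ is admissible because $\widehat G_{\widehat W^*}$ is a maximum of nondecreasing functions.

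\subsection{From weights to thresholds}

For $t\in[0,1]^G$, let $R(t)=\{(g,i):p_{g,i}\le t_g\}$ and
\[
\widehat N(t)=\frac{|R(t)|}{m},\qquad
\widehat V(t)=\frac{|R(t)\cap\mathcal H_0|}{m},\qquad
\widehat P(t)=\frac{|R(t)\cap\mathcal H_1|}{m},\qquad
\widehat L(t)=\sum_g\frac{m_g}{m}\hat\pi_{g,0}t_g .
\]
These are the rescaled numbers of discoveries, false discoveries, true discoveries and estimated false discoveries. All four are nondecreasing in $t$, and $\widehat P=\widehat N-\widehat V$. Let
\[
\widehat T=\{t\in[0,1]^G:\widehat L(t)\le\alpha\widehat N(t)\}.
\]
For admissible $W$ we have $\MWBH(W)=R(t^W)$, where $t^W_g=\min(1,\alpha\hat u_WW_g(\hat u_W))$. We write $\hat t=t^{\widehat W^*}$, so that $\ADDOW=R(\hat t)$.

\begin{lemma}\label{lem:thr}
For every admissible $W$, $t^W\in\widehat T$. Moreover, $\hat t$ maximizes $\widehat N$ over $\widehat T$.
\end{lemma}

\begin{proof}
If $\widehat G_W(u)\ge u$, then $u\le\hat u_W$, so $\widehat G_W(\hat u_W)\ge\widehat G_W(u)\ge u$. Taking the supremum over such $u$ gives
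\begin{equation}\label{eq:sc}
\widehat N(t^W)=\widehat G_W(\hat u_W)\ge\hat u_W .
\end{equation}
Since $W(\hat u_W)\in\hat K$, we get $\widehat L(t^W)\le\alpha\hat u_W\le\alpha\widehat N(t^W)$.

Now let $t\in\widehat T$ with $u=\widehat N(t)>0$. Then $w=t/(\alpha u)$ lies in $\hat K$, so $\widehat G_{\widehat W^*}(u)\ge\widehat G_w(u)=u$. Hence $u\le\hat u_{\widehat W^*}\le\widehat N(\hat t)$ by~\eqref{eq:sc}.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Main results}

The following are Theorems 5.1 and 5.2 of \citet{D}. In both, the existence of the limit for ADDOW is part of the statement.

\begin{theorem}\label{thm:fdr}
Under Assumptions~\ref{a1}--\ref{a6},
\[
\lim_{m\to\infty}\FDR(\ADDOW)\le\alpha .
\]
If in addition \eqref{ME} holds and $\alpha\le\bar\pi_0$, the limit equals $\alpha/C$.
\end{theorem}

\begin{theorem}\label{thm:pow}
Under Assumptions~\ref{a1}--\ref{a6} and \eqref{ME}, every sequence of admissible random weight functions $\widehat W:[0,1]\to\hat K$ satisfies
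\[
\lim_{m\to\infty}\Pow(\ADDOW)\ge\limsup_{m\to\infty}\Pow\big(\MWBH(\widehat W)\big).
\]
\end{theorem}

\subsection{A finite-sample comparison}

Our proof also gives the following bound, which is derived in Appendix~\ref{app:fs} and is not needed for the theorems.

\begin{corollary}\label{cor:fs}
Fix $m$, $G$, $\alpha\in(0,1)$, $C\ge1$ and estimators $\hat\pi_{g,0}\in(0,1]$. Assume only that, within each group, the $p$-values of the true nulls are independent and uniform. Then every admissible random $\widehat W$ satisfies
\[
\Pow\big(\MWBH(\widehat W)\big)\le\Pow(\ADDOW)+\sqrt{\frac{8G}{m}}
+2\sum_g\frac{m_g}{m}\,\E\Big|\frac{\hat\pi_{g,0}}{C}-\frac{m_{g,0}}{m_g}\Big| .
\]
\end{corollary}

\section{Concluding remarks}\label{sec:concl}

\paragraph{Assumptions}
The inequality $\limsup\{\Pow(\MWBH(\widehat W))-\Pow(\ADDOW)\}\le0$ uses no assumption on the $p$-values of the false nulls. Concavity and Assumption~\ref{a6} serve only to show that the thresholds of ADDOW converge to a point at which a positive fraction of the hypotheses is rejected.

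\paragraph{Scope}
Section~9 of \citet{D} extends the two theorems to smoothed empirical distribution functions and to competitors with other estimators of the null proportions. Remarks~\ref{rk:smooth} and~\ref{rk:alt} recover both extensions. We do not treat the cross-weighted variant of ADDOW from that paper. Corollary~\ref{cor:fs} concerns power only, and we claim no finite-sample FDR control.

\section{Proofs of Theorems~\ref{thm:fdr} and~\ref{thm:pow}}\label{sec:proofs}

\subsection{Comparison at a common budget}

For a constant $C\ge1$, put
\[
\delta=\sup_{t\in[0,1]^G}\big|\widehat V(t)-\widehat L(t)/C\big|\in[0,1],
\qquad
\hat b=\min\big(\alpha\widehat N(\hat t),\,\widehat L(\one)\big).
\]
The next lemma holds for every sample.

\begin{lemma}\label{lem:cmp}
For every $t\in\widehat T$,
\begin{equation}\label{eq:cmp}
\widehat P(t)\;\le\;\widehat N(\hat t)-\hat b/C+\delta\;\le\;\widehat P(\hat t)+2\delta .
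\end{equation}
In particular, taking $t=\hat t$ gives $|\widehat V(\hat t)-\hat b/C|\le\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thr}, $\widehat L(t)\le\hat b\le\widehat L(\one)$. As $\widehat L$ is linear, some $s$ on the segment from $t$ to $\one$ has $\widehat L(s)=\hat b$. We have $\widehat N(s)\le\widehat N(\hat t)$, since otherwise $\widehat L(s)\le\alpha\widehat N(\hat t)<\alpha\widehat N(s)$, and $s$ would be a point of $\widehat T$ with more rejections than $\hat t$. Because $s\ge t$,
\[
\widehat P(t)\le\widehat P(s)=\widehat N(s)-\widehat V(s)\le\widehat N(\hat t)-\hat b/C+\delta .
\]
The second inequality in~\eqref{eq:cmp} follows from $\widehat V(\hat t)\le\widehat L(\hat t)/C+\delta\le\hat b/C+\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fdr}}

Define on $[0,1]^G$ the continuous functions
\begin{equation}\label{eq:pop}
V(t)=\sum_g\pi_g\pi_{g,0}t_g,\qquad
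N(t)=V(t)+\sum_g\pi_g\pi_{g,1}F_g(t_g),\qquad
L(t)=\sum_g\pi_g\bar\pi_{g,0}t_g .
\end{equation}
By Lemma~\ref{lem:unif} they are the uniform limits in probability of $\widehat V$, $\widehat N$ and $\widehat L$. By Lemma~\ref{lem:cv}, $\hat t\toP t^*$ for a deterministic $t^*$ with $u^*=N(t^*)>0$ and $L(t^*)\le\alpha u^*$. Hence $\widehat N(\hat t)\toP u^*$ and $\widehat V(\hat t)\toP V(t^*)$, and bounded convergence gives
\begin{equation}\label{eq:lim}
\FDR(\ADDOW)\to V(t^*)/u^*,\qquad \Pow(\ADDOW)\to u^*-V(t^*).
\end{equation}
Assumption~\ref{a5} gives $V(t^*)\le L(t^*)\le\alpha u^*$, which proves the first claim.

Under \eqref{ME} we have $V=L/C$, so $\delta\toP0$ by Lemma~\ref{lem:unif}. Passing to the limit in $|\widehat V(\hat t)-\hat b/C|\le\delta$ gives $V(t^*)=\min(\alpha u^*,\bar\pi_0)/C$. If $\alpha\le\bar\pi_0$, this equals $\alpha u^*/C$ because $u^*\le1$. \qed

\subsection{Proof of Theorem~\ref{thm:pow}}

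By Lemma~\ref{lem:thr}, we can apply~\eqref{eq:cmp} to $t=t^{\widehat W}$. Taking expectations,
\begin{equation}\label{eq:pow}
\Pow\big(\MWBH(\widehat W)\big)\le\Pow(\ADDOW)+2\E[\delta].
\end{equation}
Under \eqref{ME}, $\delta\toP0$ and $\delta\le1$, so $\E[\delta]\to0$. The power of ADDOW converges by~\eqref{eq:lim}. \qed

\begin{remark}\label{rk:smooth}
In the definition of ADDOW, replace the empirical distribution function of each group by a nondecreasing, $[0,1]$-valued, uniformly consistent estimator equal to $1$ on $[1,\infty)$, and suppose that the maximizing weights exist. Lemmas~\ref{lem:thr} and~\ref{lem:cv} hold with the same proofs for the modified $\widehat N$. The new thresholds thus converge to the same $t^*$, the limits~\eqref{eq:lim} are unchanged, and both theorems hold for the modified procedure.
\end{remark}

\begin{remark}\label{rk:alt}
Suppose that the weight space of the competitor is built from positive estimators $\hat\pi'_{g,0}$ whose limits in probability are at least $\bar\pi_{g,0}$. Apply Theorem~\ref{thm:pow} with the estimators $\min(\hat\pi_{g,0},\hat\pi'_{g,0})$. Their weight space contains that of the competitor, and they tend to $\bar\pi_{g,0}$, so $t^*$ is unchanged. Hence Theorem~\ref{thm:pow} covers this competitor too.
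\end{remark}

\appendix

\section{Convergence lemmas}\label{app:cv}

Assumptions~\ref{a1}--\ref{a6} are in force, and $V$, $N$, $L$ are given by~\eqref{eq:pop}.

\begin{lemma}\label{lem:unif}
The suprema over $[0,1]^G$ of $|\widehat V-V|$, $|\widehat N-N|$ and $|\widehat L-L|$ tend to $0$ in probability.
\end{lemma}

\begin{proof}
This is the Glivenko--Cantelli argument. By monotonicity, for every integer $k\ge1$,
\[
\sup_{[0,1]}|\widehat F_g-F_g|\le\max_{0\le j\le k}\big|\widehat F_g(\tfrac jk)-F_g(\tfrac jk)\big|
+\max_{1\le j\le k}\big(F_g(\tfrac jk)-F_g(\tfrac{j-1}k)\big).
\]
The first term is $o_\Pb(1)$ by Assumption~\ref{a4}, and the second is small for large $k$ by uniform continuity. The same applies to $\widehat U_g$. Finally, $\widehat V(t)=\sum_g\frac{m_{g,0}}m\widehat U_g(t_g)$ and $\widehat N(t)=\widehat V(t)+\sum_g\frac{m_{g,1}}m\widehat F_g(t_g)$, and the coefficients of these sums and of $\widehat L$ converge by Assumptions~\ref{a3} and~\ref{a5}.
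\end{proof}

\begin{lemma}\label{lem:cv}
Let $t^*$ maximize $N$ over the nonempty compact set $T=\{t\in[0,1]^G:L(t)\le\alpha N(t)\}$, and let $u^*=N(t^*)$. Then $u^*>0$ and $\hat t\toP t^*$.
\end{lemma}

\begin{proof}
By Assumption~\ref{a6}, there is $w\in K^\infty$ such that the right derivative of $x\mapsto N(xw)$ at $0$ exceeds $1/\alpha$. Since $L(xw)\le x$, the point $s=xw$ satisfies $L(s)<\alpha N(s)$ for a small enough $x>0$. In particular $u^*\ge N(s)>0$.

The function $N$ is strictly concave on $[0,1]^G$. So, for $\lambda\in(0,1)$, the point $t^\lambda=(1-\lambda)t^*+\lambda s$ satisfies $L(t^\lambda)<\alpha N(t^\lambda)$ and $N(t^\lambda)\ge(1-\lambda)u^*$. By Lemma~\ref{lem:unif}, $t^\lambda\in\widehat T$ with probability tending to $1$, and on that event $\widehat N(\hat t)\ge\widehat N(t^\lambda)$ by Lemma~\ref{lem:thr}. As $\lambda$ is arbitrary, Lemma~\ref{lem:unif} gives $N(\hat t)\ge u^*-o_\Pb(1)$. It also gives $N(\hat t)\ge L(\hat t)/\alpha-o_\Pb(1)$, because $\hat t\in\widehat T$. Therefore
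\[
\phi(\hat t)\ge-o_\Pb(1),\qquad\text{where}\quad \phi(t)=N(t)-\max\big(u^*,L(t)/\alpha\big).
\]

Now $\phi(t^*)=0$ and $\phi\le0$ everywhere, since $N\le u^*$ on $T$ and $N<L/\alpha$ off $T$. Being a strictly concave function minus a convex one, $\phi$ has no maximizer other than $t^*$. By continuity and compactness, $\phi$ is bounded above by a negative constant outside any neighbourhood of $t^*$. Hence $\hat t\toP t^*$.
\end{proof}

\section{Proof of Corollary~\ref{cor:fs}}\label{app:fs}

Inequality~\eqref{eq:pow} rests only on Lemmas~\ref{lem:thr} and~\ref{lem:cmp}, which hold for every sample, so it suffices to bound $\E[\delta]$. By the triangle inequality,
\[
\delta\le\sum_{g:\,m_{g,0}>0}\frac{m_{g,0}}m\sup_{x\in[0,1]}|\widehat U_g(x)-x|
+\sum_g\frac{m_g}m\Big|\frac{\hat\pi_{g,0}}C-\frac{m_{g,0}}{m_g}\Big| .
\]
The empirical distribution function $\widehat U$ of $n$ independent uniform variables satisfies $\Pb(\sup_x|\widehat U(x)-x|>y)\le2e^{-2ny^2}$ for all $y>0$ \citep{M}. Integrating in $y$ gives $\E\sup_x|\widehat U(x)-x|\le\sqrt{2/n}$. The first sum therefore has expectation at most $m^{-1}\sum_g\sqrt{2m_{g,0}}$, which is at most $\sqrt{2G/m}$ by the Cauchy--Schwarz inequality. \qed

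\end{document}
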